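\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ap}{\mathcal{A}^{\times}}
\newcommand{\Fam}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\PFM}{\mathsf{PFM}}
\newcommand{\GFM}{\mathsf{GFM}}
\newcommand{\Pc}{\mathsf{Pc}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Sinit}{S_{\mathsf{init}}}
\newcommand{\pref}{\sqsubseteq}

\title{A Short Proof of the One-to-Two-Player Lift for\\ Arena-Independent Finite Memory in Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
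\maketitle

\begin{abstract}
\noindent
We revisit the \emph{one-to-two-player lift} of Bouyer, Oualhadj, Randour, and Vandenhove for stochastic zero-sum games on finite graphs.
It says that if each player can play optimally in its one-player games with a pure strategy and a fixed memory structure, then the product of the two structures supports a pure subgame perfect equilibrium in every two-player game.
We give a short self-contained proof, for arbitrary preference relations, the same classes of arenas, and all four types of deviations.
The proof is an induction in the style of Gimbert and Zielonka, run inside a single product arena, whose step is one chain of four inequalities.
It needs no theory of covered arenas, no equilibria in two-player split arenas, and no exchange of equilibria.
We also show that a convention of the original proof, namely that finite-memory deviations may observe actions, cannot be dropped.
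\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Zero-sum games on graphs} model a system that must meet a specification whatever its environment does.
Two players move a token in a finite \emph{arena}, whose transitions may be random, and a strategy for the system is a blueprint for a controller.
One therefore wants to know when optimal strategies can do without randomization and with little memory.

\paragraph{One-to-two-player lifts.}
This question is much easier when only one player has choices, since the arena is then a graph or a Markov decision process.
A \emph{lift} reduces the general case to that one.
Gimbert and Zielonka proved lifts for pure memoryless strategies, in deterministic games~\cite{GZ05} and in stochastic games~\cite{GZ09}.
Later work covers slowly growing memory~\cite{Koz22} and vertex-colored games~\cite{BL26}.
The analogous statement for randomized strategies is false~\cite{BORV23,DM26}.

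\paragraph{Arena-independent finite memory.}
A memory structure is \emph{arena-independent} if it is chosen once for the objective and then used in every arena.
The lift for arena-independent finite-memory (AIFM) strategies was proved for deterministic games in~\cite{BLORV22}, and for stochastic games by Bouyer, Oualhadj, Randour, and Vandenhove~\cite[Theorem~4.1]{BORV23}.
The latter result, which also yields subgame perfect equilibria, is our subject.

\paragraph{Contributions.}
We give a simpler proof of this result (Theorem~\ref{thm:lift}).
The proof in~\cite{BORV23}, whose memoryless core is that of~\cite{GZ09}, is the only one we know at this level of generality.
It rests on eleven auxiliary statements.
Ours rests on two short lemmas, and differs at each of the three stages.
\begin{itemize}
\item \emph{Induction step.}
The earlier proofs build an equilibrium in a two-player \emph{split} arena and carry it back through a bijection between strategy sets.
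Only one of the resulting strategies is memoryless, so they build a second equilibrium and exchange components.
We name the memoryless pair directly and verify it with one chain of inequalities,~\eqref{eq:chain}.
No intermediate equilibrium is built.
\item \emph{Memory.}
In~\cite{BORV23}, memory is handled by introducing \emph{covered} arenas, identifying them with product arenas, and proving closure and transfer properties for them.
We take one product at the start and induct on its subarenas.
The memory state is then part of the name of every state we meet.
\item \emph{Subgame perfection.}
An iterative construction with a termination argument is replaced by a single auxiliary arena, which involves no product (Lemma~\ref{lem:sp}).
\end{itemize}
The theorem is parameterized by the type of strategies to which players may deviate.
For the two finite-memory types, the original proof lets a deviation remember actions, and so do we.
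Proposition~\ref{prop:colors} shows that the theorem would otherwise be false.

\paragraph{Borrowed ideas.}
The induction on actions, the split, and the strategy that switches according to the last action played at a given state are due to Gimbert and Zielonka~\cite{GZ04,GZ05,GZ09}.
The outcome of two switching strategies against each other occurs implicitly in their exchange of equilibria; our point is that no other outcome of these strategies is needed.
That memory becomes superfluous when the current state determines it is used in~\cite{Kop08,BLORV22,BORV23}.
Attaching chains to an arena, and exploiting that there are finitely many candidate strategies, comes from~\cite[Theorem~3.7]{BORV23}.
We use no result of these papers as a black box.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:sp} reduces subgame perfect equilibria to Nash equilibria, and Section~\ref{sec:lift} proves the lift.
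Appendix~\ref{sec:app} contains the counterexample, on which the proof of the lift does not depend.

\section{Preliminaries}\label{sec:prelim}

We work in the framework of~\cite{BORV23}, over an arbitrary non-empty set $C$ of \emph{colors}.

\paragraph{Arenas.}
An (initialized) \emph{arena} $\A$ has a finite set of states $S = S_1 \uplus S_2$, where $S_i$ belongs to player $\mathcal{P}_i$, and a non-empty set $\Sinit \subseteq S$ of initial states.
Each state $s$ has a finite non-empty set $A(s)$ of actions.
Each $a \in A(s)$ has a color $\col(s,a) \in C$ and a distribution $\delta(s,a)$ on successor states.
The arena is \emph{deterministic} if all these distributions are Dirac.
It is a \emph{one-player arena of $\mathcal{P}_i$} if every state of the other player has a single action.

A \emph{history} is a sequence $h = s_0a_1s_1\ldots a_ns_n$ with $s_0 \in \Sinit$ that follows transitions of positive probability.
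We write $\out(h) = s_n$ and $\col(h) = \col(s_0,a_1)\cdots\col(s_{n-1},a_n)$.
As in~\cite{BORV23}, arenas are considered up to renaming, and states that no history reaches are disregarded.

\paragraph{Memory.}
A \emph{memory skeleton} $\M$ is a complete deterministic automaton over $C$ in which each finite set of colors gives access to only finitely many states.
We write $\M(w)$ for the state reached after reading $w \in C^*$.
The product $\M_1 \otimes \M_2$ runs two skeletons side by side, so that its state after $w$ is $(\M_1(w), \M_2(w))$.

\paragraph{Strategies.}
A \emph{strategy} of $\mathcal{P}_i$ maps each history $h$ ending in $S_i$ to a distribution on $A(\out(h))$.
We use $\sigma$ for strategies of $\Pone$ and $\tau$ for those of $\Ptwo$.
A strategy is \emph{pure} if all its distributions are Dirac, and \emph{based on $\M$} if it depends only on $\out(h)$ and $\M(\col(h))$.
It is \emph{positional} (pure memoryless) if it is pure and depends only on $\out(h)$.
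We view a positional strategy as a map from $S_i$ to actions, chosen arbitrarily at unreachable states.

A strategy is \emph{finite-memory} if it depends only on $\out(h)$ and on the state of a finite deterministic automaton that reads the pairs $(s_{j-1}, a_j)$ along $h$ (see Section~\ref{sec:discussion}).
There are four \emph{types} of strategies: $\mathsf{G}$ (all strategies), $\mathsf{P}$ (pure), $\GFM$ (finite-memory), and $\PFM$ (pure finite-memory).
Every type includes $\PFM$, which includes the pure strategies based on a skeleton.

\paragraph{Outcomes and preferences.}
A pair $(\sigma,\tau)$ and an initial state $s$ induce a probability distribution $\Pc_s(\sigma,\tau)$ on $C^\omega$, their \emph{outcome}.
A \emph{preference relation} $\pref$ is a total preorder on the distributions on $C^\omega$.
Player $\Pone$ seeks large outcomes and $\Ptwo$ seeks small ones.

\paragraph{Equilibria.}
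Let $\X$ be a type.
A pair $(\sigma^*,\tau^*)$ of type $\X$ is an \emph{$\X$-Nash equilibrium ($\X$-NE)} if $\Pc_s(\sigma,\tau^*) \pref \Pc_s(\sigma^*,\tau^*) \pref \Pc_s(\sigma^*,\tau)$ for all $s \in \Sinit$ and all $\sigma,\tau$ of type $\X$.
Equivalently,
\begin{equation}\label{eq:ne}
\Pc_s(\sigma,\tau^*) \pref \Pc_s(\sigma^*,\tau)
\qquad\text{for all $s \in \Sinit$ and all $\sigma,\tau$ of type $\X$.}
\end{equation}
One direction is transitivity; for the other, take $\tau = \tau^*$ or $\sigma = \sigma^*$.
In a one-player arena, a strategy is \emph{$\X$-optimal} if it forms an $\X$-NE with the opponent's only strategy.

For a history $h$, let $\sigma[h]$ be the strategy from $\out(h)$ that continues as $\sigma$ does after $h$.
For $w \in C^*$, let $w\mu$ be the image of a distribution $\mu$ under $u \mapsto wu$.
The pair $(\sigma^*,\tau^*)$ is an \emph{$\X$-subgame perfect equilibrium ($\X$-SPE)} if, for every history $h$, the pair $(\sigma^*[h],\tau^*[h])$ is an $\X$-NE from $\out(h)$ when each outcome $\mu$ is evaluated as $\col(h)\mu$.

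\paragraph{Operations on arenas.}
A class $\Fam$ of arenas is \emph{closed} by one of the following operations if applying it to any $\A \in \Fam$ yields a member of $\Fam$.
\begin{itemize}
\item A \emph{subarena} is obtained by deleting actions, leaving at least one in each state.
Strategies that use no deleted action restrict to the subarena, with the same types and outcomes.
\item A \emph{prefix-extension} by a word $w$ at a state $s$ adds a chain of new single-action states that produces the colors $w$ and leads to $s$.
The first state of the chain becomes an additional initial state.
\item The \emph{product} $\A \ltimes \M$ has the finitely many states $(\out(h), \M(\col(h)))$, for $h$ a history.
Those given by histories without actions are initial.
Action $a$ leads from $(s,m)$ to $(s',m')$ with probability $\delta(s,a)(s')$, where $m'$ is the successor of $m$ under $\col(s,a)$.
\item The \emph{split on a state $t$} has states $s^c$ for $s \in S$ and $c \in A(t)$, where all the $t^c$ are one and the same state $t$.
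State $s^c$ is initial if $s$ is.
With probability $\delta(s,a)(s')$, action $a$ leads from $s^c$ to $(s')^c$ if $s \neq t$, and to $(s')^a$ if $s = t$.
\end{itemize}
A state of a product or split is a state of $\A$ with a \emph{label}, and it inherits its owner, actions, and colors.
Labels evolve deterministically.
Hence, once the initial state is fixed, erasing labels is a bijection on histories that preserves colors and transition probabilities.
Strategies on $\A$ can thus be played in a product or split by \emph{ignoring labels}, with the same types and outcomes.

\section{Subgame perfect equilibria}\label{sec:sp}

From now on, we fix a preference relation $\pref$ and a type $\X \in \{\PFM, \mathsf{P}, \GFM, \mathsf{G}\}$.
We first show that it is enough to find Nash equilibria.
The idea is to rule out all bad candidates at once.

\begin{lem}\label{lem:sp}
Let $\M$ be a memory skeleton and $\Fam$ be a class closed by prefix-extension.
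If every arena of $\Fam$ has a pure $\X$-NE based on $\M$, then every arena of $\Fam$ has a pure $\X$-SPE based on $\M$.
\end{lem}

\begin{proof}
Let $\A \in \Fam$.
Its histories reach finitely many memory states, so it has finitely many pure pairs based on $\M$.
For each such pair that is not an $\X$-SPE, choose a history $h$ at which the condition fails, and extend $\A$ by the prefix $\col(h)$ at $\out(h)$.
Call $x_h$ the first state of this chain; if $\col(h)$ is empty, add nothing and let $x_h = \out(h)$, which is already initial.
The arena $\A^+$ with all these chains is in $\Fam$, so it has a pure $\X$-NE based on $\M$.
Let $(\sigma^*,\tau^*)$ be its restriction to the histories of $\A$.

Suppose that $(\sigma^*,\tau^*)$ is not an $\X$-SPE, and let $h$ be the history chosen for it.
A play from $x_h$ produces $\col(h)$, arrives at $\out(h)$, and then stays in $\A$.
On arrival the memory state is the same as after $h$, so the equilibrium continues as $(\sigma^*[h],\tau^*[h])$.
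Any strategy of type $\X$ from $\out(h)$ can also be played after the chain, by a strategy of type $\X$ on $\A^+$.
Therefore~\eqref{eq:ne} at $x_h$ gives the SPE condition at $h$, a contradiction.
\end{proof}

\section{One-to-two-player lift}\label{sec:lift}

We now state the lift, in the form of~\cite[Theorem~4.1]{BORV23}, and then prove it.

\begin{thm}[Pure AIFM one-to-two-player lift]\label{thm:lift}
Let $\M_1$ and $\M_2$ be memory skeletons, and let $\Fam$ be a class of arenas closed by subarena, split, and product with $\M_1$ and with $\M_2$.
Suppose that, for $i \in \{1,2\}$, player $\mathcal{P}_i$ has a pure $\X$-optimal strategy based on $\M_i$ in each of its one-player arenas in $\Fam$.
Then every arena of $\Fam$ has a pure $\X$-NE based on $\M_1 \otimes \M_2$.
If $\Fam$ is also closed by prefix-extension, this equilibrium can be chosen to be an $\X$-SPE.
\end{thm}

\subsection{Proof scheme}

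Assume the hypotheses of the theorem, fix $\A_0 \in \Fam$, and let $\Ap = (\A_0 \ltimes \M_1) \ltimes \M_2$.
We will show by induction that every subarena of $\Ap$ has a positional $\X$-NE.

Any arena obtained from $\Ap$ by subarenas and splits is in $\Fam$.
In such an arena, the last state of a history $h$ carries $\M_1(\col(h))$ and $\M_2(\col(h))$ in its labels, so pure strategies based on $\M_1$ or $\M_2$ are positional.
The hypotheses thus give the following.
\begin{itemize}
\item[$(\star)$] In every one-player arena obtained from $\Ap$ by subarenas and splits, the player has a positional $\X$-optimal strategy.
\end{itemize}
We use $(\star)$ to show that if $\Ptwo$ has prepared a positional reply to each action at a state $t$, then $\Ptwo$ can combine these replies so that $\Pone$ gains nothing by varying its action at $t$.

\begin{lem}\label{lem:switch}
Let $\A$ be a subarena of $\Ap$ and $t \in S_1$ be a reachable state.
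For each $c \in A(t)$, let $\tau_c$ be a positional strategy of $\Ptwo$ on $\A$.
There are a positional strategy $\sigma^\circ$ and a pure finite-memory strategy $\hat\tau$ such that, with $a = \sigma^\circ(t)$,
\[
\Pc_s(\sigma,\hat\tau) \pref \Pc_s(\sigma^\circ,\tau_a)
\qquad\text{for all $s \in \Sinit$ and all pure finite-memory $\sigma$.}
\]
The same holds with the players swapped and $\pref$ reversed.
\end{lem}

\begin{proof}
Split $\A$ on $t$, and keep only the action $\tau_c(s)$ at each state $s^c$ with $s \in S_2$.
This is a one-player arena $\B$ of $\Pone$.
By $(\star)$, it has a positional $\X$-optimal strategy $\beta$.
Set $a = \beta(t)$, and $\sigma^\circ(s) = \beta(s^a)$ for $s \in S_1$.
Let $\hat\tau$ play as $\tau_c$, where $c$ is the last action played at $t$, or $c = a$ if there is none yet.

Let $s \in \Sinit$, and start $\B$ in its initial state $s^a$.
Outside $t$, the split label is always the action that $\hat\tau$ remembers.
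So $\sigma$, played in $\B$ by ignoring this label, is a strategy of type $\X$ with outcome $\Pc_s(\sigma,\hat\tau)$.
Under $\beta$ the label is always $a$, so the outcome is $\Pc_s(\sigma^\circ,\tau_a)$.
The optimality of $\beta$ gives the inequality.
The argument for the other player is symmetric.
\end{proof}

\subsection{Proving Theorem~\ref{thm:lift}}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We show that every subarena $\A$ of $\Ap$ has a positional $\X$-NE, by induction on $\sum_s |A(s)|$.
If $\A$ is a one-player arena, this is $(\star)$.
Otherwise, pick reachable states $t \in S_1$ and $r \in S_2$ with at least two actions each.
By induction, there are positional $\X$-NE
\begin{itemize}
\item $(\sigma_c,\tau_c)$ in the subarena $\A_c$ that keeps only $c$ at $t$, for each $c \in A(t)$;
\item $(\sigma'_d,\tau'_d)$ in the subarena $\A'_d$ that keeps only $d$ at $r$, for each $d \in A(r)$.
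\end{itemize}
We regard all of them as positional pairs on $\A$.
Lemma~\ref{lem:switch}, applied to $t$ and the $\tau_c$, gives $\sigma^\circ$, $\hat\tau$, and $a = \sigma^\circ(t)$.
Applied to $r$ and the $\sigma'_d$, it gives $\tau^\circ$, $\hat\sigma$, and $b = \tau^\circ(r)$.
For all $s \in \Sinit$ and all $\sigma,\tau$ of type $\X$ on $\A$,
\begin{equation}\label{eq:chain}
\Pc_s(\sigma,\tau'_b)
\;\pref\; \Pc_s(\sigma'_b,\tau^\circ)
\;\pref\; \Pc_s(\hat\sigma,\hat\tau)
\;\pref\; \Pc_s(\sigma^\circ,\tau_a)
\;\pref\; \Pc_s(\sigma_a,\tau).
\end{equation}
The two middle inequalities are Lemma~\ref{lem:switch}.
The first is~\eqref{eq:ne} in $\A'_b$, which applies because $\tau^\circ$ plays $b$ at $r$ and $\Pone$ has lost no action.
The last is~\eqref{eq:ne} in $\A_a$, which applies because $\sigma^\circ$ plays $a$ at $t$ and $\Ptwo$ has lost no action.
The two ends of~\eqref{eq:chain} say that $(\sigma_a,\tau'_b)$ satisfies~\eqref{eq:ne} in $\A$.
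This completes the induction.

In particular, $\Ap$ has a positional $\X$-NE.
After a history $h$ of $\A_0$, let the players take the action that it prescribes at $(\out(h), \M_1(\col(h)), \M_2(\col(h)))$.
This pair is pure and based on $\M_1 \otimes \M_2$, and playing it in $\Ap$ by ignoring labels gives back the equilibrium.
Deviations in $\A_0$ can be played in $\Ap$ in the same way, so the pair satisfies~\eqref{eq:ne} in $\A_0$.
As $\A_0 \in \Fam$ was arbitrary, the claim about $\X$-SPE follows from Lemma~\ref{lem:sp}.
\end{proof}

\subsection{Discussing finite-memory deviations}\label{sec:discussion}

This subsection concerns only the types $\PFM$ and $\GFM$.
In~\cite{BORV23}, they are defined through memory skeletons, which read only colors.
The proof there then lets strategies of these types remember the last action played at a state, by giving actions additional colors (see the footnote to the proof of~\cite[Lemma~B.1]{BORV23}).
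We have built this convention into our definition.
It affects only the deviations: the strategies based on $\M_1$, $\M_2$, and $\M_1 \otimes \M_2$ read nothing but the original colors.

Call \emph{color-only} the stricter reading in which finite-memory deviations must also be based on skeletons over $C$.
For classes of deterministic arenas, our proof covers this reading too.
In Lemma~\ref{lem:sp}, a skeleton can skip a chain by counting its steps.
The only other place where deviations observe more than colors is the pair $(\hat\sigma,\hat\tau)$ in~\eqref{eq:chain}.
From a given state, this pair produces a single ultimately periodic play.
In each of the two arenas $\B$, the player can reproduce that play with a skeleton that counts steps, first up to the start of the cycle and then modulo its length.
So the two middle inequalities still hold.

For stochastic arenas, the convention is necessary.

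\begin{prop}\label{prop:colors}
Under the color-only reading, Theorem~\ref{thm:lift} fails for $\X = \PFM$, even when $\M_1$ and $\M_2$ have a single state.
\end{prop}

The proof is in Appendix~\ref{sec:app}.

\section{Conclusion}

The lift for pure AIFM strategies comes down to choosing one state of each player, letting each player switch between inductively given replies, and playing the two switching strategies against each other.
Memory costs one product, and subgame perfection costs one auxiliary arena.
Two questions about the color-only reading in stochastic games remain: we do not know whether the lift holds under it for $\X = \GFM$, or for $\X = \PFM$ when $\Fam$ is the class of all arenas.

\appendix

\section{Proof of Proposition~\ref{prop:colors}}\label{sec:app}

We build a version of matching pennies in which colors tell the players only the time, and the preference relation punishes a player who makes use of it.

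\paragraph{Arenas.}
Let $C = \{0,1,\bot\}$, and let $\lambda \in (0,1)$ be transcendental.
The arena $\A$ has an initial state $t \in S_1$, a state $r \in S_2$, and two single-action sinks $z_0$ and $z_1$ that loop with colors $0$ and $1$ respectively.
Both $t$ and $r$ have actions $0$ and $1$, of color $\bot$.
Action $c$ leads to $z_c$ with probability $1/2$, \emph{stays} in the current state with probability $\lambda/2$, and \emph{crosses} to the other one of $t,r$ with probability $(1-\lambda)/2$.

Let $\Fam$ be the closure of $\{\A\}$ by subarena and split.
It is closed by product with the one-state skeleton, which only renames states.
Both operations preserve the following description.
Initial states are copies of $t$.
An action $c$ at a copy $x$ of $t$ (resp.\ $r$) leads, with the three probabilities above, to a copy of $z_c$, to $x$ itself, or to a copy $x \cdot c$ of $r$ (resp.\ $t$).

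\paragraph{Preferences.}
Take an arena of $\Fam$, an initial state $x_0$, and a pair of pure strategies based on skeletons.
All colors are $\bot$ until a sink is reached, so the action played at a non-sink state $x$ after $n$ steps is a function $f(x,n)$.
Among the $\binom{n}{k}$ sequences of $k$ crossings and $n-k$ stays, let $N(n,k)$ count those after which action $1$ is played.
The word $\bot^{n+1}1^\omega$ has probability
\[
2^{-(n+1)} \sum_{k=0}^{n} N(n,k)\,(1-\lambda)^k \lambda^{n-k}.
\]
Since $(1-\lambda)/\lambda$ is transcendental, the outcome determines all the integers $N(n,k)$.

Call an index $k$ \emph{steady} if there is $c_k \in \{0,1\}$ with $N(n,k) = c_k\binom{n}{k}$ for all $n \ge k$.
This means that the action played after exactly $k$ crossings is always $c_k$.
We declare the outcome \emph{won by $\Pone$} if the least unsteady index is odd, or if all indices are steady and $(c_k)_{k \ge 0}$ is eventually constant.
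Every other distribution on $C^\omega$ is \emph{won by $\Ptwo$}.
Let $\pref$ be the total preorder with these two equivalence classes, the one won by $\Pone$ being the larger.

\paragraph{One-player arenas.}
If $0,\ldots,k-1$ are steady, then all sequences with exactly $k$ crossings end in the same state $x_k = x_0 \cdot c_0 \cdots c_{k-1}$.
This state belongs to $\Pone$ if $k$ is even and to $\Ptwo$ if $k$ is odd.
If $k$ is unsteady, then $x_k$ has two actions.
Hence, in a one-player arena, the player loses whenever some index is unsteady.

If all indices are steady, then $f(x_k,n) = c_k$ for all $n \ge k$, so $x_k = x_l$ implies $c_k = c_l$.
The path $x_0c_0x_1c_1\ldots$ therefore uses a single action at each of its states.
Choose such a winning path for each initial state from which the player can win, and list these paths as $\pi_1,\ldots,\pi_p$.
At each state that lies on one of them, play the action of the first path that contains it; elsewhere, play any fixed action.
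This strategy is positional, so it makes all indices steady.
From any of the listed initial states, the number of the path being followed never increases.
The resulting sequence $(c_k)$ thus shares a tail with the action sequence of some $\pi_j$, and it wins.
The strategy is therefore optimal from all initial states against pure color-only deviations, and the hypotheses of Theorem~\ref{thm:lift} hold for both players.

\paragraph{Two-player arenas.}
In $\A$, the positional pair that plays $c$ at $t$ and $d$ at $r$ yields the sequence $c,d,c,d,\ldots$, so $\Pone$ wins if and only if $c = d$.
Whoever loses can win by changing to the other action.
Thus $\A$ has no positional $\PFM$-NE. \qed

\end{document}
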